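\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\def\dd{\textup{d}}
\def\ep{\varepsilon}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\Li{\operatorname{Li}}
\def\Res{\operatorname{Res}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Denominators of linear forms in zeta values]
{Hypergeometry at roots of unity and the denominators of linear forms
in zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krattenthaler and Rivoal proved, up to a factor $2$, the denominators
conjecture for very-well-poised linear forms in values of the Riemann
zeta function. We divide their denominators by an explicit integer
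$\Psi_n$, which is in general exponentially large. We also settle the
conjecture as originally stated: it holds for given parameters if and only
if a certain binomial coefficient is even, and we find every $n$ for which
it fails. Finally, in the range of convergence and for a set of $n$ of
density one, we show that $\Psi_n$ is optimal at almost all primes
$p\le n$. The proofs use a $q$-deformation expanded at roots of unity,
congruences of Lucas type, and Szemer\'edi's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and plan of the article}

The theorems of Ap\'ery \cite{Ap} and of Ball and Rivoal \cite{BR} rest on
small linear forms in zeta values with rational coefficients. What such
forms can prove depends on their denominators. The obvious denominator is a
power of $\dd_n=\operatorname{lcm}(1,\dots,n)$. For forms coming from
very-well-poised series, Rivoal conjectured that one factor $\dd_n$ is
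superfluous, and Krattenthaler and Rivoal \cite{KR} proved this up to a
factor $2$.

Three questions remain. Can this saving be added to the one obtained by
removing common prime factors term by term? Is the factor $2$ needed? Is
there anything more to gain? Theorems~\ref{T1} and~\ref{T2} answer the
first two for all values of the parameters. Theorem~\ref{T3} answers the
third for almost all $n$ and almost all primes $p\le n$.

Section~\ref{S:back} recalls earlier work, Section~\ref{S:res} states the
results, and Section~\ref{S:idea} describes the method. The basic expansion
is in Section~\ref{S:root} and its consequences are in
Section~\ref{S:cor}. Theorems~\ref{T1} and~\ref{T2} are proved in
Sections~\ref{S:T1} and~\ref{S:T2}, and Theorem~\ref{T3} in
Sections~\ref{S:nv} to~\ref{S:T3}. Section~\ref{S:persp} says what is
left open.

\section{Background}\label{S:back}

\subsection{The linear forms}
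Let $A\ge2$, $B\ge1$, $C\ge0$, $r\ge0$ be integers, and put $z=(-1)^A$.
With $(t)_n=t(t+1)\cdots(t+n-1)$, let
\[
R_n(t)=n!^{A-2Br}\Bigl(t+\frac n2\Bigr)
\frac{(t-rn)_{rn}^B\,(t+n+1)_{rn}^B}{(t)_{n+1}^A}.
\]
Let $c_{j,l}$ be the coefficient of $(t+j)^{-l}$ in the Laurent expansion
of $R_n$ at $-j$, and set
\[
p_{l,n}=\sum_{j=0}^n z^jc_{j,l},\qquad
p_{0,C,n}=(-1)^{C+1}\sum_{1\le i\le j\le n}\ \sum_{l=1}^A
\binom{C+l-1}{l-1}\frac{z^{j-i}c_{j,l}}{i^{\,l+C}} .
\]
These are the numbers $\mathbf p_{l,n}((-1)^A)$ and
$\mathbf p_{0,C,n}((-1)^A)$ of \cite{KR}. One has $p_{l,n}=0$ for
$1\le l\le A$ with $l\equiv A\pmod 2$. If $2Br<A$, then also $p_{1,n}=0$ and
\begin{equation}\label{series}
\sum_{k\ge1}z^k\frac{R_n^{(C)}(k)}{C!}
=p_{0,C,n}+(-1)^C\sum_{l=2}^{A-1}\binom{C+l-1}{l-1}p_{l,n}\Li_{C+l}(z).
\end{equation}

\subsection{The denominators conjecture}
It is elementary that $2\dd_n^{A-l}p_{l,n}$ and $2\dd_n^{A+C}p_{0,C,n}$
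are integers. The denominators conjecture (\cite{Ri}; see
\cite[Conjecture~1]{KR}) asserts that
\begin{equation}\label{conj}
\dd_n^{A-l-1}p_{l,n}\in\Z,\qquad \dd_n^{A+C-1}p_{0,C,n}\in\Z .
\end{equation}
The main theorem of Krattenthaler and Rivoal \cite[Th\'eor\`eme~1]{KR}
gives the first inclusion, and gives $2\dd_n^{A+C-1}p_{0,C,n}\in\Z$ in
place of the second. Their proof uses a multiple-sum identity of Andrews.
Multiple integrals have since given other proofs in special cases: see
Zlobin \cite{Zl} for Vasilyev's integrals ($B=r=1$, $C=0$), and
Marcovecchio and Zudilin \cite{MZ} for the approximations to $\zeta(4)$
($A=4$, $B=2$, $C=r=1$). Jouhet and Mosaki \cite{JM} obtained a
$q$-analogue.

\subsection{Common prime factors}\label{SS:primes}
A second saving comes from primes that divide every term of the sums
defining the coefficients; see Zudilin \cite[Lemma~1]{Zu1},
\cite[Lemmas~17--19]{Zu2}. Let $\sqrt{(r+1)n}<p\le n$ and
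$k=\fl{r\{n/p\}}$, where $\{\cdot\}$ is the fractional part. Applied to
$R_n$, this method removes from the elementary denominators the factor
\[
p^{2Bk}\ \text{ if }\fl{(r+\tfrac12)\{n/p\}}=k,
\qquad p^{B(2k+1)}\ \text{ otherwise.}
\]
The two savings are combined in \cite[Th\'eor\`eme~5]{KR} for $r=1$ only.
The importance of combining them in general is explained in
\cite[\S17.1]{KR}.

\section{The main results}\label{S:res}

Define
\[
\psi(x)=(B+1)\fl{r\{x\}}+(B-1)\fl{(r+\tfrac12)\{x\}},\qquad
\Psi_n=\prod_{p^e\le n}p^{\psi(n/p^e)},
\]
the product being over all prime powers $p^e\le n$ with $e\ge1$.

\begin{Theorem}\label{T1}
For all $A\ge2$, $B\ge1$, $C\ge0$, $r\ge0$ and $n\ge1$, the numbers
\[
\Psi_n^{-1}\dd_n^{A-l-1}p_{l,n}\quad(1\le l\le A-1)
\qquad\text{and}\qquad
2\,\Psi_n^{-1}\dd_n^{A+C-1}p_{0,C,n}
\]
are integers.
\end{Theorem}

By the prime number theorem,
$\log\Psi_n=n\int_1^\infty\psi(x)x^{-2}\,dx+o(n)$. For $r=1$ we recover
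\cite[Th\'eor\`eme~5]{KR}, with prime powers included. For $r\ge2$,
Theorem~\ref{T1} is stronger than \cite{KR} and \S\ref{SS:primes} taken
together. It gains one more factor $p$ at each prime $p\le n$ with
$\fl{r\{n/p\}}=\fl{(r+\frac12)\{n/p\}}\ge1$. The product of these primes is
$e^{c_rn+o(n)}$ with $c_r>0$. One has $c_2\approx0.25$, and $c_r$ tends to
$(1+\gamma)/2\approx0.79$ as $r\to\infty$, where $\gamma$ is Euler's
constant.

The next result decides the conjecture \eqref{conj}.

\begin{Theorem}\label{T2}
Under the same hypotheses, put $\mu=A-Br$. The number
$\dd_n^{A+C-1}p_{0,C,n}$ fails to be an integer if and only if both of the
following hold:
\begin{itemize}
\item[(a)] $\mu\ge1$ and $\binom{2\mu+C-1}{\mu-1}$ is odd;
\item[(b)] $n\in\{1,2,4,8,\dots\}$, or $B=r=1$, or $r=0$ and $A$ is odd.
\end{itemize}
Thus \eqref{conj} is true for all $n$ if and only if {\em(a)} is false.
\end{Theorem}

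For $C=0$, condition (a) says that $\mu$ is a power of $2$. A
counterexample to \eqref{conj} with $A=6$, $B=1$, $r=2$, $n=1$ is
\[
\sum_{k\ge1}\Bigl(k+\frac12\Bigr)
\frac{(k-2)(k-1)(k+2)(k+3)}{k^6(k+1)^6}
=\frac{621}2-210\,\zeta(3)-56\,\zeta(5).
\]

Our last result concerns optimality. We write $v_p$ for the $p$-adic
valuation.

\begin{Theorem}\label{T3}
Let $r\ge1$ and $2Br<A$. There is a set $\mathcal N$ of positive integers,
of natural density one, such that the following hold as $n\to\infty$ in
$\mathcal N$.

{\em i)} The integers of Theorem~{\em\ref{T1}} with $1\le l\le A-1$ and
$0\le C<B$ have only $o(n/\log n)$ common prime factors $p\le n$.

{\em ii)} For each $C\ge0$ we have $v_p(p_{0,C,n})=-(A+C-1)$ for all but
$o(n/\log n)$ of the primes $p$ with $\frac{2r+1}{2r+3}\,n<p\le n$.

{\em iii)} If $B=r=1$ and $\binom{2A+C-3}{A-2}$ is odd, the denominator of
$p_{0,C,n}$ is $\dd_n^{A+C-1}e^{o(n)}$.
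\end{Theorem}

By i), Theorem~\ref{T1} becomes false if $\Psi_n$ is multiplied by any
exponentially large divisor of a fixed power of $\dd_n$. For $B=1$ this is
already seen on the single series \eqref{series} with $C=0$. By ii), the
exponent $A+C-1$ cannot be lowered for any $C$.

\section{The principle of the proofs}\label{S:idea}

For $0\le j\le n$ put
\begin{gather*}
Q_j(\ep)=\left(\frac{n!}{(1-\ep)_j(1+\ep)_{n-j}}\right)^{A}
\left(\frac{(j+1-\ep)_{rn}(n-j+1+\ep)_{rn}}{n!^{2r}}\right)^{B},\\
T_j(\ep)=(n-2j+2\ep)\,Q_j(\ep),\qquad U_i=T_i+T_{i+1}+\dots+T_n .
\end{gather*}
Then $T_j(\ep)=2(-1)^{Brn}z^j\ep^AR_n(\ep-j)$ and
$T_{n-j}(\ep)=-T_j(-\ep)$. Writing $[\ep^e]$ for the coefficient of
$\ep^e$, we get
\begin{equation}\label{coef}
2p_{l,n}=\pm[\ep^{A-l}]\,U_0(\ep),\qquad
2p_{0,C,n}=\pm[\ep^{A-1}]\sum_{i=1}^n
\frac{z^i\,U_i(\ep)}{(i-\ep)^{C+1}} .
\end{equation}
The dominant coefficient has a special role. We put
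$P_n=\frac12U_0'(0)=\pm p_{A-1,n}$; in particular $P_0=1$.

As in \cite{KR}, the point is that $U_i$ is arithmetically divisible by
$i-\ep$. We do not use multiple sums to see this. We pass to a
$q$-analogue and work at one root of unity at a time. At a root of order
$N$, the sum splits into blocks of $N$ terms, and a reflection inside each
block cancels the leading contribution. The method also gives the first
surviving contribution, and hence a congruence modulo any prime $p$. The
case $p=2$ yields Theorem~\ref{T2}. For large $p$, the congruence reduces
Theorem~\ref{T3} to finding $v_p(P_n)$ for most $n<p$.

The use of roots of unity is in the spirit of Guo and Zudilin \cite{GZ}.
Congruences of Lucas type for Ap\'ery's numbers go back to Gessel
\cite{Ge}; see \cite{ABDJ} for cyclotomic versions. The idea of applying
Szemer\'edi's theorem to the zeros of a recurrent sequence is taken from
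B\'ezivin \cite{Be} and Methfessel \cite{Me}.

\section{An expansion at roots of unity}\label{S:root}

With $(a;q)_n=(1-a)(1-aq)\cdots(1-aq^{n-1})$, let
\begin{gather*}
\cQ_j=\left(\frac{(q;q)_n}{(q/x;q)_j\,(qx;q)_{n-j}}\right)^{A}
\left(\frac{(q^{j+1}/x;q)_{rn}\,(q^{n-j+1}x;q)_{rn}}
{(q;q)_n^{2r}}\right)^{B},\\
\cT_j=\frac{q^j/x-q^{n-j}x}{1-q}\,\cQ_j,\qquad
\cU_i=\cT_i+\dots+\cT_n .
\end{gather*}
We have $\cT_{n-j}(x)=-\cT_j(1/x)$, so $\cU_0$ vanishes at $x=1$.

Fix $N\ge2$ and a primitive $N$-th root of unity $\omega$. Put $h=1-q^N$
and $x=1-hu$. The symbol $O(h^e)$ denotes $h^e$ times a power series in $u$
whose coefficients are rational functions of $q$ regular at $\omega$. For
$n\ge0$ write
\[
n=mN+n_0,\qquad rn_0=kN+s_0,\qquad s=rm+k,\qquad 0\le n_0,s_0<N,
\]
so that $rn=sN+s_0$. Let $b=1$ if $2s_0+n_0<2N$, and $b=B$ otherwise. Then
\[
\psi:=\psi(n/N)=2Bk+b-1 .
\]
We call $(m,k,b)$ the \emph{type} of $n/N$. For $0\le a\le m$ define the
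following functions, which depend only on the type:
\begin{gather*}
Q^*_a(u)=\left(\frac{m!}{(1-u)_a(1+u)_{m-a}}\right)^{A}
\left(\frac{(a+1-u)_s(m-a+1+u)_s}{m!^{2r}}\right)^{B},\\
T^*_a(u)=\bigl((s+1+m-a+u)^b-(s+1+a-u)^b\bigr)Q^*_a(u),\qquad
U^*_a=T^*_a+\dots+T^*_m .
\end{gather*}
Again $T^*_{m-a}(u)=-T^*_a(-u)$. For the type $(m,0,1)$ these are the
functions of Section~\ref{S:idea} with $m$ in place of $n$.

\begin{Lemma}\label{L:block}
There are $\lambda,\lambda_0,\dots,\lambda_{N-1}\in\Q(\omega)$, independent
of $m$ and $a$, with $\lambda_i=0$ for $i>n_0$, such that
\begin{align}
\cT_{aN+i}&=h^{\psi}\bigl(\lambda_iQ^*_a(u)+O(h)\bigr),\label{term}\\
\sum_i\cT_{aN+i}&=h^{\psi+1}\bigl(\lambda\,T^*_a(u)+O(h)\bigr).\label{block}
\end{align}
Here $0\le a\le m$, and $i$ ranges over $0\le i<N$ with $aN+i\le n$.
\end{Lemma}

\begin{proof}
We have $1-q^{cN}x^{\pm1}=h(c\pm u+O(h))$ and
$(\omega;\omega)_{N-1}=N$. Hence, for $0\le c_0<N$,
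\begin{equation}\label{poch}
(qx^{\pm1};q)_{cN+c_0}=(Nh)^c\,(1\pm u)_c\,(\omega;\omega)_{c_0}\,(1+O(h)),
\end{equation}
and $\cQ_j$ is a quotient of products of such symbols and of their values
at $u=0$. Let $j=aN+i$ and $\alpha=\fl{(s_0+i)/N}$.

If $i>n_0$, then \eqref{poch} gives $\cQ_j=O(h^{A+B(2k+\alpha)})$, and
$\alpha=1$ when $2s_0+n_0\ge2N$. So $\cT_j=O(h^{\psi+2})$, and these terms
may be ignored.

If $i\le n_0$, put $\beta=\fl{(s_0+n_0-i)/N}$. Then
$\alpha,\beta\in\{0,1\}$, and \eqref{poch} gives
\begin{equation}\label{Qexp}
\cQ_j=h^{B(2k+\alpha+\beta)}\,c_i\,Q^*_a(u)\,
(s+1+a-u)^{B\alpha}(s+1+m-a+u)^{B\beta}\,(1+O(h)),
\end{equation}
with constants $c_i=c_{n_0-i}$ independent of $m$ and $a$. Moreover
\begin{equation}\label{pref}
\frac{q^j/x-q^{n-j}x}{1-q}=\frac{\omega^i-\omega^{n_0-i}}{1-\omega}+O(h).
\end{equation}

Suppose first that $2s_0+n_0\ge2N$, so that $\psi+1=B(2k+1)$. Then
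$\alpha+\beta\ge1$ for all $i$, and \eqref{term} holds with $\lambda_i=0$.
The terms with $\alpha=\beta=1$ are $O(h^{\psi+2})$. The reflection
$i\mapsto n_0-i$ exchanges $\alpha$ and $\beta$ and changes the sign of the
constant in \eqref{pref}. Pairing the other terms by this reflection gives
\eqref{block}.

Suppose now that $2s_0+n_0<2N$, so that $\psi=2Bk$ and $b=1$. Then
\eqref{term} follows from \eqref{Qexp}. Put $X=q^{aN}/x$,
$Y=q^{(m-a)N}x$ and $Z=q^{rn}$. For $i\le n_0$ we have exactly
\[
\cQ_{aN+i}=E_a\,g_i(X)\,g_{n_0-i}(Y),\qquad
g_i(X)=\frac{(qZX;q)_i^B}{(qX;q)_i^{A+B}},
\]
where
\[
E_a=\left(\frac{(q;q)_n}{(q/x;q)_{aN}(qx;q)_{(m-a)N}}\right)^{A}
\left(\frac{(qX;q)_{rn}(qY;q)_{rn}}{(q;q)_n^{2r}}\right)^{B}.
\]
By \eqref{poch}, $E_a=h^{\psi}(c\,Q^*_a(u)+O(h))$ with $c$ independent of
$m$ and $a$. The sum
\[
\sum_{i=0}^{n_0}(q^iX-q^{n_0-i}Y)\,g_i(X)\,g_{n_0-i}(Y)
\]
is antisymmetric in $X$ and $Y$. It therefore equals $(X-Y)H(X,Y,Z,q)$,
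where the rational function $H$ does not depend on $m$ or $a$. Since
$n_0<N$, it is regular at $(1,1,\omega^{s_0},\omega)$. Finally
$X-Y=h(m-2a+2u+O(h))$, and \eqref{block} follows.
\end{proof}

\section{Corollaries to Lemma~\ref{L:block}}\label{S:cor}

Let $\Phi_N(q)$ be the $N$-th cyclotomic polynomial. Recall that, for
$N\ge2$, $\Phi_N(1)$ equals $p$ if $N$ is a power of the prime $p$, and
equals $1$ if $N$ is not a prime power. For $n\ge1$ put
\[
D(q)=\prod_{N=1}^n\Phi_N(q),\qquad
\Psi_n(q)=\prod_{N=2}^n\Phi_N(q)^{\psi(n/N)} .
\]
Then $D'(1)=\dd_n$ and $\Psi_n(1)=\Psi_n$.

\begin{Proposition}\label{P:int}
Substitute $x=1+D(q)y$. For $0\le i\le n$, the series
\[
W_i(y,q)=\frac{(1-q)\,\cU_i}{(1-q^i/x)\,\Psi_n(q)}
\]
belongs to $\Z[q][[y]]$, and
$W_i(y,1)=U_i(\dd_ny)\big/\bigl((i-\dd_ny)\Psi_n\bigr)$.
\end{Proposition}

\begin{proof}
For $1\le c\le n$, the polynomial $1-q^c$ divides $D(q)$, so
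$(1-q^cx^{\pm1})/(1-q^c)$ is a unit of $\Z[q][[y]]$. Also
$1-1/x=D(q)y/x$, and $y$ divides $\cU_0$. Each coefficient of $W_i$ is
therefore an element of $\Z[q]$ divided by a product of polynomials
$\Phi_N$ with $N\le n$. These are monic, so it suffices to exclude poles at
their roots.

At $q=1$ we have $1-q^cx^{\pm1}=(1-q)(c\pm\dd_ny+O(q-1))$. This gives
regularity and the stated value.

Let $\omega$ have order $N$, with $2\le N\le n$. The variable
$u=yD(q)/(q^N-1)$ of Section~\ref{S:root} differs from $y$ by a factor that
is regular and nonzero at $\omega$, and $\Psi_n(q)$ vanishes there to order
$\psi$. If $N\nmid i$, then $1-q^i/x$ is invertible and
$\cU_i=O(h^\psi)$ by \eqref{term}. If $i=aN$, then
$\cU_i=O(h^{\psi+1})$ by \eqref{block}, while $1-q^i/x=h(a-u+O(h))$. For
$a=0$ the latter is exactly $-hu/x$, and $u$ divides $\cU_0$. In no case is
there a pole.
\end{proof}

\begin{Proposition}\label{P:dom}
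For $n\ge0$, the function
$\cP_n(q)=-\frac12(1-q)\,\frac{\partial\cU_0}{\partial x}\big|_{x=1}$
belongs to $\Z[q]$, and $\cP_n(1)=P_n$. For every $N\ge2$,
\begin{equation}\label{Pexp}
\cP_n(q)=h^{\psi}\Bigl((1-\omega)\lambda\cdot\tfrac12(U^*_0)'(0)+O(h)\Bigr).
\end{equation}
In particular $\Phi_N(q)^{\psi(n/N)}$ divides $\cP_n(q)$.
\end{Proposition}

\begin{proof}
We have $\cP_0=1$. For $n\ge1$, the function
$\cP_n=-\frac12\Psi_n(q)W_0(0,q)$ is a polynomial with value $P_n$ at $1$.
The terms $\cT_j$ and $\cT_{n-j}$ have the same derivative at $x=1$. If $n$
is even, the middle term contains the factor $1/x-x$, whose derivative
there is $-2$. So $\cP_n$ is an element of $\Z[q]$ divided by a monic
polynomial of $\Z[q]$, and hence lies in $\Z[q]$. Formula \eqref{Pexp}
follows from \eqref{block}.
\end{proof}

\begin{Remark}
Thus $p_{A-1,n}$ is divisible by $\prod p^{\psi(n/p^e)}$, taken over
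\emph{all} prime powers. This extends \cite[Th\'eor\`eme~4]{KR} to every
$r$.
\end{Remark}

Now let $p\le n$ be a prime and let $N$ be the largest power of $p$ not
exceeding $n$, so that $1\le m<p$. By Proposition~\ref{P:int},
\[
w_i(u):=\frac{U_i(Nu)}{(i-Nu)\Psi_n}\in\Z_{(p)}[[u]].
\]
The series $Q^*_a$ and $U^*_a/(a-u)$ also lie in $\Z_{(p)}[[u]]$. From
\eqref{coef} we get
\begin{align}
2\Psi_n^{-1}N^{A-l-1}p_{l,n}&=\pm[u^{A-l-1}]\,w_0(u),\label{plw}\\
2\Psi_n^{-1}N^{A+C-1}p_{0,C,n}&=\pm[u^{A-1}]\sum_{i=1}^n
z^i\Bigl(\frac N{i-Nu}\Bigr)^{C}w_i(u).\label{p0w}
\end{align}
Note that $N/(i-Nu)\equiv0\pmod p$ unless $N$ divides $i$.

\begin{Proposition}\label{P:cong}
Suppose that $T^*_m\not\equiv0\pmod p$. There are
$\theta,\theta_1,\dots,\theta_{N-1}\in\mathbb F_p$, with $\theta_i=0$ for
$i>n_0$, such that modulo $p$
\[
w_{aN}\equiv\theta\,\frac{U^*_a(u)}{a-u},\qquad
w_{aN+i}\equiv\theta_i\,Q^*_a(u)\quad(0<i<N),
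\]
for all indices not exceeding $n$. Moreover
\begin{equation}\label{theta}
b\,(k+1)^{b-1}k!^{2B}\,\theta\equiv P_{n_0}/\Psi_n\pmod p .
\end{equation}
The hypothesis always holds for $p=2$.
\end{Proposition}

\begin{proof}
Let $\mathcal O$ be the localisation of $\Z[\omega]$ at $(1-\omega)$; its
residue field is $\mathbb F_p$. Let $\eta$ be the value of $D(q)/(q^N-1)$
at $\omega$. It is congruent to the value at $1$, which is the unit
$\dd_n/N$. By Lemma~\ref{L:block},
\[
W_{aN}(y,\omega)=\tilde\theta\,\frac{U^*_a(\eta y)}{a-\eta y},\qquad
W_{aN+i}(y,\omega)=\tilde\theta_i\,Q^*_a(\eta y),
\]
where $\tilde\theta$ is the value at $\omega$ of
$(1-\omega)\lambda h^\psi/\Psi_n(q)$, and the $\tilde\theta_i$ are
independent of $a$ and vanish for $i>n_0$. The left-hand sides have
coefficients in $\mathcal O$, while $U^*_m=T^*_m$ and $Q^*_a$ are nonzero
modulo $p$. So $\tilde\theta,\tilde\theta_i\in\mathcal O$. Since
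$W_i(y,\omega)\equiv W_i(y,1)=w_i(\dd_ny/N)$, reduction modulo $1-\omega$
gives the first assertion.

The integer $n_0$ gives the same $\lambda$, and $n_0/N$ has type $(0,k,b)$,
for which $\frac12(U_0^*)'(0)=b(k+1)^{b-1}k!^{2B}$. By \eqref{Pexp}, the
value of $\cP_{n_0}(q)/\Psi_n(q)$ at $\omega$ is this number times
$\tilde\theta$. For $p^e\mid N$ we have $\psi(n/p^e)=\psi(n_0/p^e)$. So, by
Proposition~\ref{P:dom}, the factors $\Phi_{p^e}$ cancel from the
denominator of $\cP_{n_0}(q)/\Psi_n(q)$. The remaining denominator is prime
to $p$ at $q=1$. Hence the values at $\omega$ and at $1$ are congruent,
which is \eqref{theta}.

If $p=2$, then $m=1$ and $T_1^*/Q_1^*$ has the odd constant term
$(s+1)^b-(s+2)^b$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S:T1}

By \eqref{coef} and Proposition~\ref{P:int},
\[
2\Psi_n^{-1}\dd_n^{A+C-1}p_{0,C,n}
=\pm[y^{A-1}]\sum_{i=1}^nz^i
\Bigl(\frac{\dd_n/i}{1-(\dd_n/i)y}\Bigr)^{C}W_i(y,1),
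\]
which is an integer. Likewise
$2\Psi_n^{-1}\dd_n^{A-l-1}p_{l,n}=\pm[y^{A-l-1}]W_0(y,1)$ is an integer,
and we must show that it is even. For $n=1$ this follows from
$U_0(\ep)=T_0(\ep)-T_0(-\ep)$ and $T_0\in\Z[[\ep]]$. For $n\ge2$ apply
Proposition~\ref{P:cong} with $p=2$. Here $m=1$, so
$U_0^*(u)=T_0^*(u)-T_0^*(-u)\equiv0$ and $w_0\equiv0\pmod2$. \qed

\section{Proof of Theorem~\ref{T2}}\label{S:T2}

Condition (b) implies that $\Psi_n$ is odd. If $\Psi_n$ is even, then
$\dd_n^{A+C-1}p_{0,C,n}$ is an integer by Theorem~\ref{T1}. So we may
assume that $\Psi_n$ is odd.

Let $N$ be the largest power of $2$ not exceeding $n$, and $n_0=n-N$. We
claim that
\begin{equation}\label{mod2}
2\dd_n^{A+C-1}p_{0,C,n}\equiv
P_{n_0}\,[u^{A-1}]\,(1-u)^{-C-1}T_1^*(u)\pmod2,
\end{equation}
where $T_1^*$ belongs to the type $(1,0,1)$. For $n=1$ this is
\eqref{coef}. For $n\ge2$ we have $\psi(n/N)=0$, so $n/N$ has type
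$(1,0,1)$, and $\theta\equiv P_{n_0}$ by \eqref{theta}. The term $i=N$ of
\eqref{p0w} gives the right-hand side of \eqref{mod2}. If $C\ge1$, the other
terms are even. If $C=0$, their sum is congruent to a multiple of
$[u^{A-1}](Q_0^*+Q_1^*)$, which is even since $Q_1^*(u)=Q_0^*(-u)$. This
proves \eqref{mod2}.

Next,
\begin{equation}\label{T1star}
T_1^*(u)=\frac{2u-1}{(1-u)^A}\prod_{i=1}^r\bigl(i(i+1)+u(1-u)\bigr)^B
\equiv\frac{u^{Br}}{(1-u)^{\mu}}\pmod2 .
\end{equation}
The coefficient in \eqref{mod2} is thus congruent to
$[u^{\mu-1}](1-u)^{-\mu-C-1}$. It is odd exactly when (a) holds.

It remains to find the parity of $P_{n_0}$. By \eqref{T1star},
$P_1=(T_1^*)'(0)$ is odd if and only if $Br=1$, or $r=0$ and $A$ is odd. In
these cases the function $\psi$ is zero. Take any $n\ge2$, with $N$ and
$n_0$ as above. If $\psi(n/N)>0$, then $P_n$ is even by
Proposition~\ref{P:dom}. If $\psi(n/N)=0$, then \eqref{Pexp} gives
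$\cP_n(\omega)=P_1\cP_{n_0}(\omega)$, whence $P_n\equiv P_1P_{n_0}\pmod2$.
By induction, all $P_n$ with $n\ge1$ have the parity of $P_1$. Since
$P_0=1$, the number $P_{n_0}$ is odd exactly when (b) holds. \qed

\section{Non-vanishing lemmas}\label{S:nv}

From now on $r\ge1$ and $2Br<A$, and we put $K=A+B$. For $\nu\in\Q$ let
\[
\varrho_\nu(x)=\Bigl(\frac{\nu-x}{x+1}\Bigr)^{K}
\Bigl(\frac{x+r\nu+1}{(r+1)\nu-x}\Bigr)^{B}.
\]
Then $Q_{j+1}(\ep)=\varrho_n(j-\ep)Q_j(\ep)$ and
$\varrho_\nu(x)\varrho_\nu(\nu-1-x)=1$.

We say that $\nu$ is of the \emph{first kind} if $r\nu$ is a negative
integer; we then put $x_0=0$. We say that $\nu$ is of the \emph{second
kind} if $\nu\notin\Z$ and $(2r+1)\nu$ is an integer $\le-2$; we then put
$x_0=(r+1)\nu+1$. In both cases let $x_1=-r\nu-1$. Then $J=x_1-x_0$ is a
non-negative integer, and none of the four linear factors of $\varrho_\nu$
vanishes at $x_0,x_0+1,\dots,x_1-1$. Set
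\[
\Sigma_\nu(\ep)=\sum_{j=0}^{J}(\nu-2x_0-2j+2\ep)
\prod_{i=0}^{j-1}\varrho_\nu(x_0+i-\ep).
\]
For the second kind $x_0+x_1=\nu$, so the terms $j$ and $J-j$ cancel at
$\ep=0$ and $\Sigma_\nu(0)=0$. We define $f(\nu)=\Sigma_\nu(0)$ for the
first kind, and $f(\nu)=\Sigma_\nu'(0)$ for the second.

\begin{Lemma}\label{L:step}
Let $\nu$ be a negative integer or of the second kind, with $f(\nu)\ne0$.
Then $f(\ell\nu+1)\ne0$ for every sufficiently large prime $\ell$.
\end{Lemma}

\begin{proof}
The number $\nu'=\ell\nu+1$ is of the same kind as $\nu$. Put
$\ep=\ell u$, and let $O(\ell^e)$ denote an element of
$\ell^e\Z_{(\ell)}[[u]]$. Index the terms of $\Sigma_{\nu'}$ by the points
$\xi=x_0'+j$, and let $t(\xi)$ be the product of factors $\varrho_{\nu'}$
in the term $\xi$. The points divisible by $\ell$ are the $\ell x$ with
$x=x_0,\dots,x_1$. The last point is $\ell x_1+\ell-r-1$. The first is
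$\ell x_0$ for the first kind, and $\ell(x_0-1)+r+2$ for the second.

Put $X=x-u$. For $0\le i<\ell$, the linear factors of
$\varrho_{\nu'}(\ell X+i)$ are units, with the following four exceptions:
\[
\begin{array}{c|cccc}
i&1&r+1&\ell-r-1&\ell-1\\ \hline
\text{factor}&(\ell(\nu-X))^K&(\ell((r+1)\nu-X))^{-B}&
(\ell(X+r\nu+1))^B&(\ell(X+1))^{-K}
\end{array}
\]
Over a full period the unit factors cancel modulo $\ell$. Hence
$t(\ell x+\ell)=t(\ell x)(\varrho_\nu(X)+O(\ell))$ for $x<x_1$. The table
also shows that $t(\ell x+i)=t(\ell x)\,O(\ell^A)$ for $2\le i<\ell$. Read
backwards, it shows that $t(\xi)=t(\ell x_0)\,O(\ell^A)$ for the points
preceding $\ell x_0$. Here we use that $(r+1)\nu-x\ne0$ for
$x_0\le x\le x_1$, and that $x_0+r\nu\ne0$.

Only the pairs $\ell x$, $\ell x+1$ remain. With $w=\nu-2X$ and
$c=K-B/(r+1)$ we have $\varrho_{\nu'}(\ell X)=1+c\ell w+O(\ell^2)$. So such
a pair contributes
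\[
t(\ell x)\bigl((1+\ell w)+(-1+\ell w)\varrho_{\nu'}(\ell X)\bigr)
=t(\ell x)\bigl((2-c)\ell w+O(\ell^2)\bigr).
\]
Altogether
\[
\Sigma_{\nu'}(\ell u)=\ell\,t(\ell x_0)
\bigl((2-c)\Sigma_\nu(u)+O(\ell)\bigr),
\]
where $c>2$ and $t(\ell x_0)$ has a nonzero constant term. For the first
kind, set $u=0$. For the second kind, the left-hand side vanishes at $u=0$,
hence so does the bracket, and we compare the coefficients of $u$.
\end{proof}

\begin{Lemma}\label{L:coset}
Let $\delta\ge1$ be an integer and
$\nu_0\in\frac1r\Z\cup\frac1{2r+1}\Z$. Then $\nu_0+\delta\Z$ contains a
number $\nu$, of the first or second kind, with $f(\nu)\ne0$.
\end{Lemma}

\begin{proof}
Suppose first that $\nu$ is of the first kind and not an integer. Choose a
prime $\ell$ with $v_\ell(\nu)=-e<0$; then also $v_\ell((r+1)\nu)=-e$. The
$j$-th term of $f(\nu)$ has valuation
\[
-e-A\bigl(ej+v_\ell(j!)\bigr)+Bv_\ell\Bigl(\binom Jj\Bigr),
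\]
which is minimal at $j=J$ only. So $f(\nu)\ne0$ for all such $\nu$.

In the other cases, Lemma~\ref{L:step} with $\ell\equiv1$ modulo
$(2r+1)\delta$ takes us from the class of $\nu$ modulo $\delta$ to the
class of $\nu+1$. It is therefore enough to find one $\nu\in\nu_0+\Z$ with
$f(\nu)\ne0$.

Let $\nu=-a$ be an integer. Then $J=ra-1$ and
\[
-f(-a)=\sum_{j=0}^J(-1)^{Kj}(a+2j)\Bigl(\frac{(a)_j}{j!}\Bigr)^{K}
\Bigl(\frac{J!}{(J-j)!\,(a+J+1)_j}\Bigr)^{B}.
\]
If $B\ge2$, use Dirichlet's theorem to choose $a\ge2$ with
$\ell=a+2J=(2r+1)a-2$ prime. The last term has $\ell$-adic valuation
$1-B<0$, and the others are $\ell$-integral. If $B=1$ and $A$ is odd, all
terms are positive. If $B=1$ and $A$ is even, the sum is a nonzero multiple
of the divided difference of
\[
H(w)=\prod_{i=1}^{a-1}\bigl(w+i(a-i)\bigr)^{A/2}
\]
at the nodes $w_j=j(j+a)$, $0\le j\le J$. Indeed,
$H(w_j)=(a-1)!^A((a)_j/j!)^A$ and
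\[
\prod_{i\ne j}\frac1{w_j-w_i}
=\frac{(-1)^{J-j}(a+2j)\,(a)_j}{j!\,(J-j)!\,(a+J+1)_j\,(a)_{J+1}} .
\]
The polynomial $H$ has positive coefficients, and degree at least $J$ when
$a\ge r$. The nodes are non-negative, so the divided difference is then
positive.

Finally consider the second kind. If $r=1$, then $f(-2/3)=2$, and
Lemma~\ref{L:step} with $\ell\equiv2\pmod3$ gives the other class modulo
$\Z$. Let $r\ge2$, and write $\nu=-a/\beta$ in lowest terms, so that
$\beta\ge3$ divides $2r+1$. The number $\ell=ra-\beta$ is prime to
$r\beta$. By Dirichlet's theorem we may choose $a$ large, in its class
modulo $\beta$, with $\ell$ prime. Then $x_1=\ell/\beta$, and
$J=(2r+1)a/\beta-2<\ell$ because $(2r+1)/3<r$. At $x_0+i$, the linear
factors of $\varrho_\nu$ are
\[
x_1-i,\qquad x_1-(J-1-i),\qquad i-J,\qquad -1-i .
\]
For $0\le i<J$ they are $\ell$-adic units, except for the first at $i=0$
and the second at $i=J-1$. So the terms $j<J$ of $\Sigma_\nu$ lie in
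$\Z_{(\ell)}[[\ep]]$. The last term is
$(-J+2\ep)\bigl((x_1+\ep)/(x_1-\ep)\bigr)^K$ times an element of
$1+\ep\Z_{(\ell)}[[\ep]]$. Hence $f(\nu)\in-2KJ/x_1+\Z_{(\ell)}$, and
$f(\nu)\neq0$.
\end{proof}

For a type $(m,k,b)$ with $m\ge1$, put
\begin{equation}\label{kappa}
\kappa_C=[u^{A-1}]\sum_{a=1}^m\frac{z^a\,U^*_a(u)}{(a-u)^{C+1}}\in\Q .
\end{equation}
Since $k<r$, we have $2Bs+2B\le2Br(m+1)<A(m+1)$. So the rational function
\[
F^*(t)=\frac{(t-s)_s^B\,(t+m+1)_s^B}{(t)_{m+1}^A}
\]
has degree less than $-2B$. Up to a constant factor independent of $a$, we
have $u^AF^*(u-a)=z^aQ^*_a(u)$. The sum of the residues of $F^*$ is zero,
which gives
\begin{equation}\label{res}
[u^{A-1}]\sum_{a=0}^mz^aQ^*_a(u)=0 .
\end{equation}

\begin{Lemma}\label{L:top}
For each type with $m\ge1$, the numbers $[u^{A-l}]U_0^*$
$(1\le l\le A-1)$ and $\kappa_C$ $(0\le C<B)$ are not all zero. For the
type $(1,0,1)$, we have $\kappa_C\ne0$ for every $C\ge0$.
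\end{Lemma}

\begin{proof}
Let $R^*(t)$ be the constant multiple of
$\bigl((s+1+m+t)^b-(s+1-t)^b\bigr)F^*(t)$ for which
$u^AR^*(u-a)=z^aT^*_a(u)$. It is nonzero, it vanishes at infinity, and
$R^*(-m-t)=\pm R^*(t)$. Let $\pi_a(u)$ be the polar part of
$u^{-A}U^*_a(u)$, and put $G(t)=\sum_{a=1}^mz^a\pi_a(t+a)$. The $C$-th
Taylor coefficient of $G$ at $0$ is $(-1)^C\kappa_C$.

Suppose that all the listed numbers vanish. As $U_0^*(0)=0$, we have
$\pi_0=0$, and the partial fraction expansion of $R^*$ reads
\[
R^*(t)=G(t)-zG(t-1).
\]
Now $G$ vanishes to order at least $B$ at $0$, hence also at $1,\dots,s$.
The displayed equation has only one rational solution vanishing at
infinity, so $G(-m-1-t)=\pm G(t)$. Thus $G$ has at least $2B(s+1)$ zeros
and at most $Am$ poles. Therefore
\[
2B(s+1)-Am-1\le\deg G-1\le\deg R^*\le2Bs+B-A(m+1).
\]
This gives $A+B\le1$, a contradiction.

For the type $(1,0,1)$, use \eqref{T1star} and view $\kappa_C$ as a residue.
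The change of variable $v=u(1-u)$ gives
\[
\kappa_C=-z\,[v^{A-1}]\,c(v)^{C+1}\prod_{i=1}^r\bigl(i(i+1)+v\bigr)^B ,
\]
where $c(v)=1/(1-u)=1+v+2v^2+\cdots$ is the generating series of the
Catalan numbers. All its coefficients are positive, so $\kappa_C\ne0$.
\end{proof}

\section{The dominant coefficient modulo large primes}\label{S:dom}

Let $p$ be a prime and $0\le n<p$. By Proposition~\ref{P:dom},
$v_p(P_n)\ge\psi(n/p)$. We call $n$ \emph{regular} for $p$ if equality
holds, and \emph{irregular} otherwise.

\begin{Proposition}\label{P:reg}
As $p\to\infty$, only $o(p)$ integers $n\in[0,p)$ are irregular for $p$.
\end{Proposition}

We show that irregularity spreads to the right along arithmetic
progressions, and that it cannot reach the right end of an interval on which
$\psi$ is constant. The right endpoints of the maximal such intervals in
$[0,1)$ are the numbers
\[
\tau=\frac{k+1}r\qquad\text{and, if $B\ge2$,}\qquad
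\tau=\frac{2(k+1)}{2r+1}\qquad(0\le k<r).
\]

\begin{Lemma}\label{L:end}
Let $\tau$ be one of these numbers and let $\delta\ge1$. There is $L$ such
that, for all large $p$, every class modulo $\delta$ contains a regular
$n\in[\tau p-L,\tau p)$.
\end{Lemma}

\begin{proof}
Write $n=\tau p+\nu$. In the first case $\nu\in\frac1r\Z$. In the second,
$\nu\in\frac1{2r+1}\Z\setminus\Z$ as soon as $p>2r+1$. These sets consist
of finitely many classes modulo $\delta$. By Lemma~\ref{L:coset}, it
suffices to show that $n$ is regular when $\nu$ is fixed, $f(\nu)\ne0$, and
$p$ is large. Note that $n\equiv\nu\pmod p$. Counting multiples of $p$
gives
\begin{equation}\label{val}
Q_j(pu)\in p^{e_j}\Z_{(p)}[[u]],\quad v_p(Q_j(0))=e_j,\quad
e_j=B\Bigl\lfloor\frac{rn+j}p\Bigr\rfloor
+B\Bigl\lfloor\frac{rn+n-j}p\Bigr\rfloor .
\end{equation}

Let $\tau=(k+1)/r$. Then $\psi(n/p)=B(2k+1)-1$ and $rn+J=(k+1)p-1$. We have
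$e_j=B(2k+1)$ if $j\le J$ or $j\ge n-J$, and $e_j=B(2k+2)$ otherwise. For
$j\le J$,
\[
Q_j(pu)=Q_j(0)\prod_{a=1}^k\Bigl(1-\frac ua\Bigr)^B\,
\prod_{a=1}^{k+1}\Bigl(1+\frac ua\Bigr)^B\,(1+O(p)),
\]
and $Q_j(0)/Q_0(0)\equiv\prod_{i<j}\varrho_\nu(i)\pmod p$. Since
$T_{n-j}'(0)=T_j'(0)$, we obtain
\[
pP_n=Q_0(0)\Bigl(\frac{B}{k+1}f(\nu)+O(p)\Bigr).
\]
So $v_p(P_n)=B(2k+1)-1$.

Let $\tau=2(k+1)/(2r+1)$ and $B\ge2$. Then $\psi(n/p)=2Bk$. Put
$j_0=(r+1)n-(k+1)p+1$, so that $j_0\equiv x_0\pmod p$ and $2j_0+J=n$. We
have $e_j=2Bk$ for $j_0\le j\le j_0+J$. For all other $j$ we have
$e_j\ge2Bk+B$, and so $v_p(T_j'(0))\ge2Bk+1$. The sum of the terms
$T_{j_0},\dots,T_{j_0+J}$ is $Q_{j_0}(\ep)$ times a series in
$\Z_{(p)}[[\ep]]$ congruent to $\Sigma_\nu(\ep)$ modulo $p$. By symmetry
this series vanishes exactly at $\ep=0$. Hence
$2P_n=Q_{j_0}(0)(f(\nu)+O(p))$, and $v_p(P_n)=2Bk$.
\end{proof}

\begin{Lemma}\label{L:prop}
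Let $\rho=A+2B$ and $\delta\ge1$. There is a nonzero $\Delta\in\Z[X]$ with
the following property. If $p$ is an odd prime, $n\ge0$, $p\nmid\Delta(n)$,
$i\ge\rho$ and $n+i\delta<p$, then $P_{n+i\delta}$ is a $\Z_{(p)}$-linear
combination of $P_n,P_{n+\delta},\dots,P_{n+(\rho-1)\delta}$.
\end{Lemma}

\begin{proof}
For a rational function $G$ put
$\mathcal L(G)=\sum_{j\in\Z}z^j\Res_{t=-j}(t+j)^{A-2}G(t)$. Then
$\mathcal L(G(t+1))=z\mathcal L(G)$. Let
\[
F_n(t)=\frac{(t-rn)_{rn}^B(t+n+1)_{rn}^B}{(t)_{n+1}^A},\qquad
V(n)=\bigl(\mathcal L(t^iF_n)\bigr)_{0\le i<\rho},
\]
the latter being a column vector. We have
\begin{align*}
\frac{F_{n+1}(t)}{F_n(t)}
&=\frac{(t-rn-r)_r^B\,(t+(r+1)n+1)_{r+1}^B}{(t+n+1)^K},\\
\frac{F_n(t+1)}{F_n(t)}
&=\frac{t^K\,(t+(r+1)n+1)^B}{(t+n+1)^K\,(t-rn)^B}.
\end{align*}
Given $i<\rho$, choose a polynomial $g(t)$ of degree less than $K$, with
coefficients in $\Z[n,1/(n+1)]$, such that
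\[
t^Kg(t)\equiv t^i(t-rn-r)_r^B\,(t+(r+1)n+2)_r^B\pmod{(t+n+1)^K}.
\]
Put $G(t)=(t-rn-1)^Bg(t-1)F_n(t)$. Then $t^iF_{n+1}(t)-G(t+1)+zG(t)$ equals
$F_n(t)$ times a polynomial with coefficients in the same ring. The degree
of this polynomial is at most $\max(i+2Br-A,\,K+B-1)<\rho$. Applying
$\mathcal L$, we get $V(n+1)=M(n)V(n)$, where $M(X)$ is a matrix over
$\Z[X,1/(X+1)]$.

Define row vectors $e_0(X)=(X,2,0,\dots,0)$ and
\begin{equation}\label{shift}
e_{i+1}(X)=e_i(X+\delta)\,M(X+\delta-1)\cdots M(X).
\end{equation}
Then $e_i(n)V(n)=\pm2\,(n+i\delta)!^{2Br-A}P_{n+i\delta}$. The entries of
$e_i$ lie in $S_i=\Z[X,1/(X+1)_{i\delta}]$. Let $\rho'\le\rho$ be minimal
such that $e_{\rho'}$ is a $\Q(X)$-combination of $e_0,\dots,e_{\rho'-1}$.
By \eqref{shift}, so is every $e_i$. Let $\Delta\in\Z[X]$ be the numerator
of a nonzero maximal minor of $e_0,\dots,e_{\rho'-1}$. By Cramer's rule,
$\Delta e_i$ is an $S_i$-combination of these vectors for $i\ge\rho$. It
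remains to set $X=n$ and multiply by $V(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~{\em\ref{P:reg}}]
Let $I$ be a maximal interval of $[0,1)$ on which $\psi$ is constant, with
right endpoint $\tau$. Suppose that, for some $\eta>0$ and infinitely many
$p$, the interval $pI$ contains at least $\eta p$ irregular integers. By
Szemer\'edi's theorem \cite{Sz}, there is $H$ such that any $\eta H/2$ out
of $H$ consecutive integers include an arithmetic progression of length
$\rho$. Cut $pI$ into blocks of length $H$. We find $\gg p$ disjoint
progressions $n,n+\delta,\dots,n+(\rho-1)\delta$ of irregular integers in
$pI$, each with $\delta\le H$.

For these finitely many $\delta$, take $L$ and $\Delta$ from
Lemmas~\ref{L:end} and~\ref{L:prop}. Only $O(1)$ of our progressions have
$p\mid\Delta(n)$ or $n\ge\tau p-L$. Choose one of the others. By
Lemma~\ref{L:prop}, every $n+i\delta<\tau p$ with $i\ge0$ is irregular.
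This contradicts Lemma~\ref{L:end}.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S:T3}

Call a prime $p\le n$ \emph{good} for $n$ if the remainder of $n$ modulo
$p$ is regular for $p$. Let $E(n)$ be the number of primes $p\le n$ that
are not good. By Proposition~\ref{P:reg},
\[
\sum_{n\le X}E(n)\le\sum_{p\le X}\frac{2X}p\cdot o(p)
=o\Bigl(\frac{X^2}{\log X}\Bigr).
\]
So there is a set $\mathcal N$ of density one along which
$E(n)=o(n/\log n)$.

Fix $M$ and $C$. Let $n$ be large, and let $p\in(n/M,n]$ be good. Then
$p^2>n$, so we are in the setting of Proposition~\ref{P:cong} with $N=p$.
Only finitely many types can occur. Hence $T_m^*\not\equiv0\pmod p$, and
each of the numbers $[u^{A-l}]U_0^*$ and $\kappa_C$ is either zero or a
$p$-adic unit. Since $v_p(\Psi_n)=\psi(n/p)$ and $p$ is good,
\eqref{theta} gives $\theta\ne0$. From \eqref{plw} and \eqref{p0w} we
obtain, modulo $p$,
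\begin{equation}\label{lucas}
2\Psi_n^{-1}p^{A-l-1}p_{l,n}\equiv\pm\theta\,[u^{A-l}]U_0^*,\qquad
2\Psi_n^{-1}p^{A+C-1}p_{0,C,n}\equiv\pm\theta\,\kappa_C .
\end{equation}
Indeed, the terms of \eqref{p0w} with $p\nmid i$ vanish modulo $p$ if
$C\ge1$. If $C=0$, they cancel by \eqref{res}.

i) By \eqref{lucas} and Lemma~\ref{L:top}, no good prime $p>n/M$ divides
all the integers in question. There are at most $(1+o(1))n/(M\log n)$
primes $p\le n/M$, and $M$ is arbitrary.

ii) For the primes considered, $n/p$ has type $(1,0,1)$ and
$\psi(n/p)=0$. Apply \eqref{lucas} and the second assertion of
Lemma~\ref{L:top}.

iii) Here $\Psi_n=1$ and all types are of the form $(m,0,1)$, so that
$\kappa_C=\pm2p_{0,C,m}$. By Theorem~\ref{T2}, this is nonzero for every
$m\ge1$. As in i), it follows that $v_p(p_{0,C,n})=-(A+C-1)$ for all but
$o(n/\log n)$ primes $p\le n$. Together with Theorem~\ref{T1} and the prime
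number theorem, this gives the assertion. \qed

\section{Perspectives}\label{S:persp}

\subsection{A single constant term}
The proof of part iii) shows more generally that the denominator of
$p_{0,C,n}$ is $\dd_n^{A+C-1}\Psi_n^{-1}e^{o(n)}$ along $\mathcal N$,
provided that the rational number \eqref{kappa} is nonzero for every type
with $m\ge1$. For instance, this holds for Ap\'ery's approximations to
$\zeta(3)$ ($A=4$, $B=r=1$, $C=0$), whose constant terms are nonzero. We
have not proved this non-vanishing for all parameters. That is why part i)
involves several coefficients at once.

\subsection{The exceptional set}
Theorem~\ref{T3} says nothing about the integers outside $\mathcal N$, or
about common prime factors larger than $n$. For Ap\'ery's approximations,
the statement for every $n$ amounts to a question posed as open in
\cite[Problem~3.2]{RC}. Our averaging argument does not reach it.

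\end{document}
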